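\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Var}{Var}

\title{The Exact Error of Efficient\\ List-Decodable Gaussian Mean Estimation}
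\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In list-decodable Gaussian mean estimation, an $\alpha$-fraction of a dataset in $\R^n$ is drawn from $\cN(\mu,I)$, the rest is adversarial, and one seeks a short list containing an approximation to $\mu$. Earlier work describes the tradeoff between error and sample size for efficient algorithms up to unspecified constants. We determine both the error and the exponent of $n$ exactly. Let $\rho_d(\alpha)$ be the value of $s$ at which the shift $p\mapsto p(\cdot+s)$, acting on univariate polynomials of degree at most $d$ with the Gaussian $L^2$-norm, has norm $\alpha^{-1/2}$.

\medskip\noindent{\bf Algorithms.} For fixed $d$ and $\eps$, and any $\alpha\le1/2$, we achieve error $(1+\eps)\rho_d(\alpha)$ from $\poly(1/\alpha)\,n^d\log n$ points, in time polynomial in the number of points. The list has size at most $\max\{\lceil1/\alpha\rceil,2^{O(d)}\}$. With running time $n^{O(\ell)}$, the sample size drops by a factor of $\ell^{d-1}$.

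\medskip\noindent{\bf Lower Bounds.} In the Statistical Query and low-degree models, any fixed error below $\rho_d(\alpha)$ requires $n^{d+1-o(1)}$ samples, even with lists of polynomial size. The low-degree bound matches our time--sample tradeoff up to a factor of $\log n$. We also characterize the threshold for every fixed list size.
\end{abstract}

\section{Introduction}

\subsection{Background}
We consider the following task.

\medskip\noindent\fbox{\parbox{0.97\textwidth}{
{\bf Problem: List-Decodable Gaussian Mean Estimation.} A set $S$ of $m=\lceil\alpha N\rceil$ independent samples is drawn from $G\sim\cN(\mu,I)$, with $\mu\in\R^n$ unknown. An adversary who sees $S$ extends it to a multiset $T$ of $N$ points, which is called \emph{$\alpha$-corrupted}. From $T$ and $\alpha$, compute a list of vectors. The \emph{error} is the Euclidean distance from $\mu$ to the list.}}

\medskip
The data may consist of $\lfloor1/\alpha\rfloor$ distant Gaussian clusters, so a bounded error requires at least that many vectors.

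\subsection{List-Decodable Robust Learning}
The list-decodable model is due to~\cite{BBV08}, and the first efficient mean estimator in it to~\cite{CSV17}. For Gaussians, Diakonikolas, Kane and Stewart~\cite[Theorem 3.1]{DKS18} obtained error $\tilde O_d(\alpha^{-1/(2d)})$ with $O(1/\alpha)$ vectors from $O_d(n^{4d}/\alpha^7)$ points, in polynomial time for each fixed $d$. Their Statistical Query (SQ) lower bound indicates that $n^{\Omega(d)}$ points are needed. Subsequent algorithms removed the logarithmic factors from the error, and Chen, Compton, Kane and Li~\cite{CCKL25} reached arbitrarily small error with longer lists. These results leave constants undetermined in the error or in the exponent of $n$. In particular, they do not say which exponent a given pair of inlier fraction and error requires.

\begin{question}\label{q:main}
Given $n^a$ points, of which an $\alpha$-fraction are inliers, exactly what error can an efficient algorithm guarantee, and how long must its list be?
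\end{question}

\subsection{Our Contributions}
The answer is governed by the top eigenvalue of a $(d+1)\times(d+1)$ matrix. For $Z\sim\cN(0,1)$, let
\[
\Lambda_d(s)=\max_{\deg p\le d,\ p\neq0}\frac{\E[p(Z+s)^2]}{\E[p(Z)^2]},
\qquad\text{and define $\rho_d(\alpha)>0$ by }\ \Lambda_d(\rho_d(\alpha))=\frac1\alpha .
\]
Lemma~\ref{lem:shift} shows that
\begin{equation}\label{eq:asym}
\rho_1(\alpha)=\frac{1-\alpha}{\sqrt\alpha},\qquad
\rho_d(\alpha)\sim\Big(\frac{d!}{\alpha}\Big)^{1/(2d)}\ \text{ as }\alpha\to0,\qquad
\rho_d(\alpha)\sim\frac{\log(1/\alpha)}{2\sqrt d}\ \text{ as }d\to\infty .
\end{equation}
Throughout, $C$ and $c$ are positive absolute constants whose values may change from line to line.

\paragraph{List-Decodable Mean Estimation.} Our main result is that error $\rho_d(\alpha)$ can be approached with about $n^d$ points.

\begin{theorem}[Main Algorithm]\label{thm:main}
Let $d\ge1$ and $0<\alpha,\eps,\tau\le1/2$. There is an algorithm that takes an $\alpha$-corrupted set of
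\[
N\ge\big(2^d/(\alpha\eps)\big)^{C}\,n^d\log(n/\tau)
\]
points, runs in time $O_{d,\eps}(N^C)$, and returns at most $\max\{\lceil1/\alpha\rceil,C^d\}$ vectors. With probability at least $1-\tau$, its error is at most $(1+\eps)\rho_d(\alpha)$.
\end{theorem}

Additional time can replace samples.

\begin{theorem}[Time--Sample Tradeoff]\label{thm:trade}
Let $d\ge1$, $0<\alpha<1$, $0<\eps,\tau\le1/2$ and $Y=2^d/(\alpha\eps)$. For every integer $0\le\ell\le n/Y^C$, error $\rho_d(\alpha)+\eps$ is achievable with probability $1-\tau$, using at most $\max\{\lceil1/\alpha\rceil,C^d\}$ vectors, from
\[
N\ge Y^C N_{d,\ell}\log(n/\tau)\ \text{ points, where }\ N_{d,\ell}=n^d\Big/\binom{\ell+d-1}{d-1},
\]
in time $\exp(Y^C)\,N^C n^{O(\ell+d)}$.
\end{theorem}

\paragraph{SQ and Low-Degree Lower Bounds.} An SQ algorithm accesses a distribution $X\ge\alpha\,\cN(\mu,I)$ by asking for expectations of $[-1,1]$-valued functions. The answers are correct up to an additive tolerance $\vartheta$, which corresponds to a sample size of about $\vartheta^{-2}$.

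\begin{theorem}[Lower Bounds]\label{thm:lower}
Fix $d\ge1$, $0<\alpha<1$ and $0<\rho<\rho_d(\alpha)$. There are constants $c',C'>0$, depending on these three parameters, with the following properties.
\begin{itemize}
\item[(a)] Let $C'\log n\le\ell\le c'n$. An SQ algorithm that makes at most $e^{\ell/32}$ queries of tolerance $C'(\ell/n)^{(d+1)/2}$, and returns at most $e^{\ell/32}$ vectors, has error greater than $\rho$ with probability $1-o(1)$ on some input.
\item[(b)] There is a testing problem, reducible to list decoding with error $\rho$, for which the following holds. If $N\le c'n^{d+1}/\ell^d$, then the null and alternative means of any degree-$\ell$ polynomial in $N$ samples differ by at most a tenth of its null standard deviation.
\end{itemize}
\end{theorem}

Shorter lists also have an exact threshold. It is the number $\alpha^*_d(L,\rho)$ of Definition~\ref{def:config}, the value of a covering problem that involves neither $n$ nor computation.

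\begin{theorem}[Every List Size]\label{thm:L}
Fix $d,L\ge1$, $\rho>0$ and $0<\alpha<1$.
\begin{itemize}
\item[(a)] If $\alpha>\alpha^*_d(L,\rho)$, then for every fixed $\eps>0$, error $\rho+\eps$ is achievable with $L$ vectors and probability $1-\tau$, in polynomial time, from $O(n^d\log(n/\tau))$ points.
\item[(b)] If $\alpha<\alpha^*_d(L,\rho)$, then for suitable constants $c',C'$, an SQ algorithm restricted as in Theorem~\ref{thm:lower}(a) and returning $L$ vectors has error greater than $\rho$ with probability $\Omega(1)$ on some input.
\end{itemize}
\end{theorem}

\paragraph{\em Discussion and Comparison to Prior Work.}
As far as these lower bound models can certify, the answer to Question~\ref{q:main} is a staircase: for non-integer $a>1$, the optimal error is $\rho_{\lfloor a\rfloor}(\alpha)$. For example, when $\alpha=1/4$, error $1.51$ takes $O(n\log n)$ points and error $1.49$ takes $n^{2-o(1)}$. In time $\exp(n^{b+o(1)})$, where $0\le b<1$, the same holds with $(a-b)/(1-b)$ in place of $a$.

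For fixed $d$ and small $\alpha$, Theorem~\ref{thm:main} improves the main theorem of~\cite{DKS18} in three ways. The dependence of the sample size on $n$ falls from $n^{4d}$ to $n^d\log n$. The error has the optimal leading constant. The list is within one of the minimum possible length. The best previous error bounds we know of have the right order $\alpha^{-1/(2d)}$, with an unspecified constant and $O(1/\alpha)$ vectors; see~\cite[Section 11.4]{CSS26}.

For fixed $\alpha$ and small error $\rho$, the algorithm of~\cite{CCKL25} uses $n^{O(\log^2(1/\alpha)/\rho^2)}$ points. We identify the exponent as the least $d$ with $\rho_d(\alpha)<\rho$, for every $\rho$ that is not itself a threshold. It is asymptotic to $\log^2(1/\alpha)/(4\rho^2)$. That paper also proves that $\exp(\Omega(\log^2(1/\alpha)/\rho^2))$ vectors are necessary, so by~\eqref{eq:asym} our list size must grow exponentially in $d$.

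Three limitations should be stated. The lower bounds concern restricted models of computation. A factor of $\log n$ separates them from the upper bounds. Finally, the factor hidden by $O_{d,\eps}$ in Theorem~\ref{thm:main} is very large unless $\alpha\le(c\eps)^{d(d+1)}$, so we claim no improvement in running time when $d$ grows like $\log(1/\alpha)$.

\subsection{Related Work}
{\bf Robust Estimation.} List decoding from certifiably bounded moments was developed in~\cite{KSS18,DKKPP22,DHPT25,CSS26}. The constant-factor decoder in Appendix~\ref{app:sos} is a variant of these methods and uses the minimum-norm idea of~\cite{KKK19,RY20}. Filtering until the remaining uncertainty lies in a small subspace, and then searching that subspace, goes back to~\cite{DKS17,DKKLMS18}. The second of these also averages a quadratic test over many directions. Reductions to a subspace are used for list decoding in~\cite{CCKL25,CSS26}, and for missing data in~\cite{DKP26}. Bounding the list size through Voronoi cells and Sudakov minoration is an idea of~\cite{CCKL25}.

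\medskip\noindent{\bf Other Tools.} Our weight $W_d$ is a weighted form of the Wills functional. Lemma~\ref{lem:wills} is known: it follows from Mourtada's comparison theorem~\cite{Mou23}; see also~\cite{DGZ26}. Subexponential tradeoffs from symmetrized tensor powers and related matrices appear in~\cite{RRS17,BGL17,WEM19,Has20}. Our lower bounds follow the hidden-direction method of~\cite{DKS17,DKS18}, with the standard correlation arguments of~\cite{FGRVX17,BBHLS21}. What is new there is the choice of instances, which meets the algorithm exactly.

\subsection{Detailed Overview of Techniques}
Suppose that $\mu=sv$ for a unit vector $v$, and that along $v$ the data has the first $2d$ moments of $\cN(0,1)$. Then $\alpha\,\E[p(Z+s)^2]\le\E[p(Z)^2]$ whenever $\deg p\le d$, which says that $s\le\rho_d(\alpha)$. Gaussian quadrature shows that every smaller $s$ can occur. This gives the lower bounds.

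For the algorithm, estimating moment tensors of order $2d$ in Frobenius norm would take $n^{2d}$ points. We instead use a semidefinite relaxation to look for a direction in which the mean of $p(v\cdot x)^2$ is too large. Filtering with a single such test would lose a constant factor, because the test fluctuates on the inliers. So we set aside the few directions on which the test concentrates, and look for another violated test orthogonal to them. On the inliers, the successive tests are nearly martingale differences. Their average is therefore nearly constant, and filtering with it removes almost only outliers. The tests are linear in a positive semidefinite matrix, so matrix concentration transfers this fact to a sample of size about $n^d$. A damping factor $(1-(v\cdot x)^2/4n)^\ell$ limits the influence of each point and saves a further factor of $\ell^{d-1}$.

The process ends with a subspace $V$ whose dimension does not depend on $n$. We apply the tests separately on the cells of partitions of $V$. The result is that a mean at distance $s$ from $V$ occupies mass $\alpha\Lambda_d(s)$ in the projected data, rather than $\alpha$. Means far from $V$ must be located accurately within $V$, but they occupy so much mass that there are few of them. This is why the list size does not depend on $\eps$.

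\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:alg} contains the algorithms and Section~\ref{sec:lower} the lower bounds. The appendices establish the properties of $\Lambda_d$ and the constant-factor decoder.

\section{Definitions and Preliminaries}\label{sec:prelim}

\subsection{Notation and Basic Definitions}
We assume $n\ge2$. We write $\Pi_V$ for orthogonal projection onto $V$, $\phi$ for the standard Gaussian density of the space in question, and $u_+=\max\{u,0\}$. Averages over a multiset are denoted $\E_S$ and $\Pr_S$. For a point $x$ we put $\xi=x-\mu$. If $f$ is a function of $x$, then $\E f$ means $\E[f(G)]$. An \emph{$M$-polyhedron} is an intersection of at most $M$ open or closed halfspaces; $\R^n$ and $\emptyset$ are included. We count arithmetic operations on reals. As usual, we suppress the inverse-polynomial numerical errors in convex programs, eigenvectors and integrals, which the constants can absorb.

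\begin{definition}[Configurations]\label{def:config}
A \emph{configuration} is a finite nonempty set $\cC\subset\R^r\times[0,\infty)$, for any $r\ge0$. Its \emph{weight} is
\[
W_d(\cC)=\int_{\R^r}\max_{(\theta,s)\in\cC}\Lambda_d(s)\,\phi(y-\theta)\,dy .
\]
It is \emph{$(L,\rho)$-coverable} if there are $c_1,\dots,c_L\in\R^r$ with $\min_j\|\theta-c_j\|^2+s^2\le\rho^2$ for all $(\theta,s)\in\cC$. Let $\alpha^*_d(L,\rho)$ be the supremum of $1/W_d(\cC)$ over the configurations that are not $(L,\rho)$-coverable.
\end{definition}

A pair $(\theta,s)$ stands for a mean with projection $\theta$ on a known subspace and distance $s$ from it.

\subsection{Hermite Analysis and the Shift Operator}
Let $h_0,h_1,\dots$ be the orthonormal Hermite polynomials, and let $H_i(\xi)$ be the symmetric tensor with $\langle v^{\otimes i},H_i(\xi)\rangle=h_i(v\cdot\xi)$ for unit $v$. For symmetric tensors $\Theta_i$ and $\xi\sim\cN(0,I)$, the polynomial $\sum_i\langle\Theta_i,H_i(\xi)\rangle$ has second moment $\sum_i\|\Theta_i\|^2$. Taking its conditional expectation given $\Pi_V\xi$ replaces $\Theta_i$ by $\Pi_V^{\otimes i}\Theta_i$. Hypercontractivity gives $\E[p(Z)^4]\le9^d\,\E[p(Z)^2]^2$ when $\deg p\le d$. The next lemma is proved in Appendix~\ref{app:shift}.

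\begin{lemma}\label{lem:shift}
Let $d\ge1$ and $s,t\ge0$.
\begin{itemize}
\item[(a)] $\Lambda_d$ is even and convex, $\Lambda_d(0)=1$, and $\Lambda_d(s+t)\ge\Lambda_d(s)+t$.
\item[(b)] There is a polynomial $p_s$ of degree at most $d$, given by an eigenvector computation, with $\E[p_s(Z)^2]=1$ and $\E[p_s(Z+s')^2]\ge\Lambda_d(s)$ for all $s'\ge s$.
\item[(c)] $(1+s^2/d)^d\le\Lambda_d(s)\le\min\{11^d(1+s^2/d)^d,\ e^{2s\sqrt d}\}$.
\item[(d)] If $s\le\rho$ and $\rho>0$, then $\log\Lambda_d(s)\ge(s/\rho)^2\log\Lambda_d(\rho)$.
\item[(e)] The relations~\eqref{eq:asym} hold.
\end{itemize}
\end{lemma}

\subsection{Pseudo-Expectations}
A \emph{pseudo-expectation} of degree $2j$ on the unit sphere of a subspace is a linear functional $\pE$ on the polynomial functions of degree at most $2j$ on that sphere, with $\pE1=1$ and $\pE g^2\ge0$ whenever $\deg g\le j$. It satisfies the Cauchy--Schwarz inequality, and linear objectives can be optimized over such functionals in time $n^{O(j)}$. We will use the following property:
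\begin{equation}\label{eq:lukacs}
\pE\,q(v\cdot z)\ge0\quad\text{if $\|z\|\le R$, $\deg q\le2j$ and $q\ge0$ on $[-R,R]$.}
\end{equation}
Indeed, the Markov--Luk\'acs theorem gives $q(\zeta)=\sigma_0(\zeta)+(R^2-\zeta^2)\sigma_1(\zeta)$ with sums of squares $\sigma_0,\sigma_1$ of degrees at most $2j$ and $2j-2$, and $R^2\|v\|^2-(v\cdot z)^2$ is a sum of squares.

\section{List-Decodable Robust Mean Estimation Algorithm}\label{sec:alg}

Section~\ref{sec:rep} gives a deterministic condition on the inliers. Under that condition, Sections~\ref{sec:sub} and~\ref{sec:score} construct the subspace $V$. Sections~\ref{sec:cand} and~\ref{sec:cover} turn it into a short list, and Section~\ref{sec:together} proves the theorems.

\subsection{Representative Sets}\label{sec:rep}
Fix integers $d,M\ge1$ and $0\le\ell\le n$, and reals $A,B\ge2$. Let $\cH=\bigoplus_{i=0}^d\mathrm{Sym}^{\ell+i}(\R^n)$, where $\mathrm{Sym}^j$ is the space of symmetric tensors of order $j$. For $\|\xi\|^2\le2n$, put $E_\xi=\xi\xi^T/(8n)$ and define a positive semidefinite operator $K_\xi$ on $\cH$ by
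\[
\langle\Phi,K_\xi\Phi\rangle=\Big\|\sum_{i=0}^d\Big((\xi^T)^{\otimes i}\otimes\big((I-E_\xi)^{1/2}\big)^{\otimes\ell}\Big)\Phi_i\Big\|^2,\qquad\Phi=(\Phi_0,\dots,\Phi_d).
\]
Set $K_\xi=0$ for larger $\xi$. If $v$ is a unit vector, $\Phi_i=b_iv^{\otimes(\ell+i)}$ and $\|\xi\|^2\le2n$, then
\begin{equation}\label{eq:K}
\langle\Phi,K_\xi\Phi\rangle=\Big(\sum_ib_i(v\cdot\xi)^i\Big)^2\Big(1-\frac{(v\cdot\xi)^2}{8n}\Big)^\ell .
\end{equation}

\begin{claim}\label{cl:norm}
$\|K_\xi\|\le2\Gamma$, where $\Gamma=(8n)^d/\binom{\ell+d}{d}$.
\end{claim}
\begin{proof}
The squared norm of the $i$-th summand is $(8n)^i\langle\Phi_i,(E_\xi^{\otimes i}\otimes(I-E_\xi)^{\otimes\ell})\Phi_i\rangle$. Expand the identity as $(E_\xi+(I-E_\xi))^{\otimes(\ell+i)}$. All terms are positive semidefinite, and the $\binom{\ell+i}{i}$ terms with exactly $i$ factors $E_\xi$ take the same value on the symmetric tensor $\Phi_i$. So the squared norm is at most $\|\Phi_i\|^2(8n)^i/\binom{\ell+i}{i}$. These coefficients at least double when $i$ increases by one, so their sum is at most $2\Gamma$. Now apply Cauchy--Schwarz.
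\end{proof}

Define two classes of functions of $x$, neither of which depends on the data:
\begin{align*}
\cF&=\big\{\,\langle K_\xi,\sigma\rangle\ :\ \sigma\succeq0,\ \langle I+\E K_\xi,\sigma\rangle\le4A\,\big\},\\
\cG&=\big\{\,(f-B\one_{Q^c})_+-\one_Q\ :\ f\in\cF,\ Q\text{ an $M$-polyhedron}\,\big\}.
\end{align*}

\begin{definition}[Representative Set]
The set $S$ is \emph{representative} if:
\begin{itemize}
\item[(R1)] $|\Pr_S[Q]-\Pr[G\in Q]|\le1/B$ for every $(M+2)$-polyhedron $Q$;
\item[(R2)] $\E_S[\xi\xi^T]\preceq2I$ and $\Pr_S[\|\xi\|^2>2n]\le2/n+1/(2B)$;
\item[(R3)] $\E_S[F_+]\le\E[F_+]+1/B$ for every $F$ in the convex hull of $\cG$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:rep}
If $m\ge(2^dABM)^CN_{d,\ell}\log(n/\tau)$, then $S$ is representative with probability at least $1-\tau$.
\end{lemma}
\begin{proof}
Note that $(\ell+d)\Gamma=d\,8^dN_{d,\ell}$, and that this is at least $n$ because $\Gamma\ge8n/(\ell+1)$. The polyhedra in (R1) have VC dimension $O(nM\log(2M))$, which gives (R1). Condition (R2) follows from Gaussian covariance estimation and the inequalities of Chebyshev and Hoeffding.

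For (R3) we use standard empirical process tools; see~\cite[Chapters 11--13]{BLM13}. Let $\mathfrak R(\cF)=\E\sup_{f\in\cF}\frac1m\sum_{x\in S}\epsilon_xf(x)$, with independent random signs $\epsilon_x$. The matrices $\bar K_\xi=(I+\E K_\xi)^{-1/2}K_\xi(I+\E K_\xi)^{-1/2}$ satisfy $0\preceq\bar K_\xi\preceq2\Gamma I$ and $\E\bar K_\xi\preceq I$, and hence $\E\bar K_\xi^2\preceq2\Gamma I$. The matrix Bernstein inequality~\cite[Theorem 6.6.1]{Tro15} gives
\[
\mathfrak R(\cF)\le\frac{4A}m\,\E\Big\|\sum_{x\in S}\epsilon_x\bar K_\xi\Big\|\le CA\big(\sqrt\delta+\delta\big),\qquad\text{where }\ \delta=\frac{\Gamma\log(2\dim\cH)}m\le\frac{C\,\Gamma(\ell+d)\log n}m .
\]
Rademacher complexity is subadditive. It is not increased by taking convex hulls or by composing with $u\mapsto u_+$. So the class of functions $F_+$ in (R3) has complexity
\[
\mathfrak R'\le\mathfrak R(\cF)+CB\sqrt{nM\log(2M)/m}.
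\]
Each $F_+$ is bounded above by a member of $\cF$. Thus $F_+\le8A\Gamma$ and $\E[F_+^2]\le32A^2\Gamma$. By symmetrization and Bousquet's inequality, with probability at least $1-\tau/2$,
\[
\sup_F\big(\E_S[F_+]-\E[F_+]\big)\le C\Big(\mathfrak R'+A\sqrt{\Gamma\log(1/\tau)/m}+A\Gamma\log(1/\tau)/m\Big)\le1/B.\qedhere
\]
\end{proof}

\subsection{The Main Subroutine}\label{sec:sub}
A \emph{test rule} $\Psi$ assigns to each subspace $V$ a finite family $\Psi(V)$ of $M$-polyhedra whose normals lie in $V$.

\begin{proposition}[Main Subroutine]\label{prop:main}
Let $\Psi$ be a test rule, let $\cR\subset[0,\infty)$ be finite, and let $V_0$ be a subspace with $\dist(\mu,V_0)\le R$, where $R\ge1$. The objects $\Psi$, $\cR$ and $V_0$ may depend on $T$. Let $0<\eta\le1$ and
\[
A\ge6^d\Lambda_d(R),\qquad B=\lceil300A^4/\eta^3\rceil,\qquad k=B^2,\qquad\ell\le n/B .
\]
If $S$ is representative, then {\tt FindSubspace} returns $V\supseteq V_0$ with $\dim V\le\dim V_0+k^2$ such that
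\begin{equation}\label{eq:mass}
\alpha\,\Lambda_d(s)\Pr[G\in Q]\le\Pr\nolimits_T[Q]+\eta\qquad\text{for all $Q\in\Psi(V)$ and $s\in\cR$ with $s\le\dist(\mu,V)$.}
\end{equation}
Its running time is polynomial in $N$, $k$, $|\cR|$, $n^{\ell+d}$ and the time needed to list the families $\Psi(\cdot)$.
\end{proposition}

\noindent\fbox{\parbox{0.97\textwidth}{
{\bf Algorithm} {\tt FindSubspace}
\begin{enumerate}
\item If $n\le k$, return $\R^n$. Otherwise give $x\in T$ weight $w(x)=1$ if $\dist(x,V_0)\le2\sqrt n$, and weight $0$ if not.
\item Start a new round with $V_1=V_0$. For $j=1,\dots,k$:
\begin{enumerate}
\item Search for $Q_j\in\Psi(V_j)$, $q_j\in\{p_s:s\in\cR\}$ and a pseudo-expectation $\pE_j$ of degree $2\ell+4d$ on the unit sphere of $V_j^\perp$ such that
\[
\sum_{x\in T\cap Q_j}w(x)(f_j(x)-1)>\frac{\eta N}2,\quad\text{where }\ f_j(x)=\pE_j\Big[q_j(v\cdot x)^2\Big(1-\frac{(v\cdot x)^2}{4n}\Big)^\ell\Big].
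\]
If there are none, return $V_j$.
\item Let $V_{j+1}$ be spanned by $V_j$ and the eigenvectors of $\Sigma_j=\pE_j[vv^T]$ with eigenvalue above $1/k$.
\end{enumerate}
\item Let $F=\frac1k\sum_j\one_{Q_j}(f_j-1)$, and let $F_{\max}$ be its maximum on the support of $w$. Multiply each $w(x)$ by $1-F(x)_+/F_{\max}$, and go to Step 2.
\end{enumerate}}}

\medskip
Let $S_0=\{x\in S:\|\xi\|^2\le2n\}$. The key estimate, proved in the next subsection, is that the inliers receive small scores.

\begin{lemma}\label{lem:score}
Under the hypotheses of Proposition~\ref{prop:main}, every $F$ formed in Step 3 satisfies $\sum_{x\in S_0}F(x)_+\le7A^2m/B$.
\end{lemma}

By Lemma~\ref{lem:shift} and hypercontractivity, we have
\begin{equation}\label{eq:A}
1+R^2\le A,\qquad\text{and}\qquad\E[p_s(Z+\zeta)^4]\le A^2\ \text{ for all $s\ge0$ and $|\zeta|\le R$.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:main} given Lemma~\ref{lem:score}]
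For $s=0$, inequality~\eqref{eq:mass} follows from (R1). This settles the case $n\le k$, so assume $n>k$. Each $\Sigma_j$ has trace $1$, so each step adds at most $k$ dimensions. Each completed round sets a positive weight to zero, so there are at most $N$ such rounds.

Since $R\le\sqrt n/2$, the points of $S_0$ start with weight $1$. By (R2), $|S\setminus S_0|\le m/B$. A round removes total weight at least $\eta N/(2F_{\max})$. By Lemma~\ref{lem:score}, at most $7A^2m/(BF_{\max})$ of it comes from $S_0$. All rounds together remove at most $N$. Hence, at all times,
\begin{equation}\label{eq:lost}
\E_S[1-w]\le\frac{14A^2}{\eta B}+\frac1B\le\frac{15A^2}{\eta B}.
\end{equation}

Let $V$ be the output and $s'=\dist(\mu,V)\le R$. Take $Q\in\Psi(V)$ and $s\in\cR$ with $0<s\le s'$. Put $v=(\mu-\Pi_V\mu)/s'$ and $t=v\cdot x$. Evaluation at $v$ is a pseudo-expectation, and the last search failed. Therefore
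\begin{equation}\label{eq:stop}
\frac1N\sum_{x\in T\cap Q}w(x)\,p_s(t)^2\Big(1-\frac{t^2}{4n}\Big)^\ell\le\Pr\nolimits_T[Q]+\frac\eta2 .
\end{equation}
All terms are nonnegative, because $t^2\le4n$ on the support of $w$. Let $B_0=4A^2/\eta$ and $\psi(t)=\min\{p_s(t)^2,B_0\}$. Each term is at least $\psi(t)-B_0(1-w(x))-B_0\ell t^2/(4n)$. By (R2), $\E_S[t^2]\le4+2R^2\le4A$.

Each level set $\{\psi>u\}$ is a union of at most $d+1$ intervals. So (R1) gives $\E_S[\one_Q\psi]\ge\E[\one_Q\psi]-(d+1)B_0/B$. Under $G$, the variable $t\sim\cN(s',1)$ is independent of $\one_Q$. Lemma~\ref{lem:shift}(b) and~\eqref{eq:A} therefore give $\E[\one_Q\psi]\ge\Lambda_d(s)\Pr[G\in Q]-A^2/B_0$. Together with~\eqref{eq:lost}, these bounds show that the inliers contribute at least $m/N$ times
\[
\Lambda_d(s)\Pr[G\in Q]-\frac{A^2}{B_0}-\frac{B_0}B\Big(\frac{15A^2}\eta+A+d+1\Big)\ \ge\ \Lambda_d(s)\Pr[G\in Q]-\frac\eta2
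\]
to the left side of~\eqref{eq:stop}. Since $\alpha\le m/N\le1$, inequality~\eqref{eq:mass} follows.
\end{proof}

\subsection{Scores of the Inliers: Proof of Lemma~\ref{lem:score}}\label{sec:score}
Fix a completed round. Its objects are treated as deterministic, and $\E$ refers to a fresh sample $x=\mu+\xi$ of $G$. Let $z=\mu-\Pi_{V_0}\mu$. Then $\|z\|\le R$, and $v\cdot x=v\cdot\xi+v\cdot z$ for $v\perp V_0$. We first study the undamped functions
\[
g_j(x)=\pE_j[q_j(v\cdot x)^2],\qquad F^\circ=\frac1k\sum_{j=1}^k\one_{Q_j}(g_j-1).
\]

\begin{claim}\label{cl:gauss}
$\E[g_j^2]\le A^2$ for every $j$, and $\E[F^\circ_+]\le3A^2/B$.
\end{claim}
\begin{proof}
Fix $j$ and expand $q_j(u+\zeta)^2=\sum_{i=0}^{2d}c_i(\zeta)h_i(u)$, where $\deg c_i\le2d-i$. By~\eqref{eq:A}, $\sum_ic_i(\zeta)^2\le A^2$ on $[-R,R]$. So~\eqref{eq:lukacs} gives $\sum_i\pE_j[c_i(v\cdot z)^2]\le A^2$. We have
\[
g_j=\sum_i\langle\Theta_i,H_i(\xi)\rangle,\qquad\Theta_i=\pE_j[c_i(v\cdot z)\,v^{\otimes i}].
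\]
For an orthogonal projection $P$ and a polynomial $b$ of degree at most $2d$, Cauchy--Schwarz gives $\|\pE_j[b\,Pv]\|^2\le\|P\Sigma_jP\|\,\pE_j[b^2]$. Summing over the entries $b$ of $c_i(v\cdot z)v^{\otimes(i-1)}$, we get for $i\ge1$
\begin{equation}\label{eq:flat}
\|(P\otimes I^{\otimes(i-1)})\Theta_i\|^2\le\|P\Sigma_jP\|\ \pE_j[c_i(v\cdot z)^2].
\end{equation}
Taking $P=I$, and using $\Theta_0^2\le\pE_j[c_0(v\cdot z)^2]$, proves $\E[g_j^2]\le A^2$.

Now take $P=I-\Pi_{V_{j+1}}$, for which $\|P\Sigma_jP\|\le1/k$. Let $\bar g_j=\E[g_j\mid\Pi_{V_{j+1}}\xi]$. The projection $I-\Pi_{V_{j+1}}^{\otimes i}$ is dominated by the sum of the $i$ projections that apply $P$ in a single position. By symmetry of $\Theta_i$ and~\eqref{eq:flat}, $\E[(g_j-\bar g_j)^2]\le2dA^2/k$. Write
\[
F^\circ=\frac1k\sum_j\one_{Q_j}(g_j-\bar g_j)+\frac1k\sum_j\one_{Q_j}(\bar g_j-\E g_j)+\frac1k\sum_j\one_{Q_j}(\E g_j-1).
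\]
The first average has $L^1$-norm at most $A\sqrt{2d}/B\le A^2/B$.

In the second average, $\one_{Q_j}$ is a function of $\Pi_{V_j}\xi$, while $g_j$ is independent of $\Pi_{V_j}\xi$. The terms are thus martingale differences with second moments at most $A^2$. Their average has $L^1$-norm at most $A/B$.

For the third, convexity of $\Lambda_d$ and $R\ge1$ give, for $|\zeta|\le R$,
\[
c_0(\zeta)-1\le\Lambda_d(\zeta)-1\le A|\zeta|\le\frac A{2B}+\frac{AB}2\zeta^2 .
\]
By~\eqref{eq:lukacs}, $\E g_j-1\le A/(2B)+(AB/2)\,z^T\Sigma_jz$. Also $\Sigma_j\preceq\Pi_{V_{j+1}}-\Pi_{V_j}+I/k$, so $\sum_jz^T\Sigma_jz\le2R^2$. The third average is therefore at most $A/(2B)+AR^2/B\le A^2/B$ everywhere.
\end{proof}

The functions $f_j$ depend on the data through $z$. The next claim dominates them by members of the fixed class $\cF$.

\begin{claim}\label{cl:dom}
There is $\hat f_j\in\cF$ with $f_j\le\hat f_j$ on $S_0$ and $\hat f_j\le(1+2A/B)\,g_j$ everywhere.
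\end{claim}
\begin{proof}
Write $q_j(u+\zeta)=\sum_{i=0}^db_i(\zeta)u^i$, where $\deg b_i\le d-i$. The absolute values of the coefficients of $h_i$ sum to $\sum_a\binom i{2a}(2a-1)!!/\sqrt{i!}\le2^i$. Hence $\sum_ib_i(\zeta)^2\le\Lambda_d(\zeta)\sum_{i\le d}4^i\le A$ on $[-R,R]$. Let
\[
\Phi(v)=\big(b_i(v\cdot z)\,v^{\otimes(\ell+i)}\big)_{i=0}^d,\qquad\sigma=\pE_j[\Phi\Phi^T],\qquad\hat f_j=(1+2A/B)\langle K_\xi,\sigma\rangle .
\]
Then $\sigma\succeq0$, and $\mathrm{Tr}\,\sigma\le A$ by~\eqref{eq:lukacs}.

Suppose that $\|\xi\|^2\le2n$. On the unit sphere of $V_j^\perp$, put $\omega=1-(v\cdot x)^2/(4n)$ and $\omega'=1-(v\cdot\xi)^2/(8n)$. By~\eqref{eq:K}, $\langle K_\xi,\sigma\rangle=\pE_j[q_j(v\cdot x)^2\omega'^{\,\ell}]$. Since $(v\cdot\xi)^2\le2(v\cdot x)^2+2R^2$ and $\omega'\ge3/4$, we have
\[
0\le\omega\le(1+R^2/n)\,\omega',\qquad0\le\omega'\le1 .
\]
On the sphere these are inequalities between quadratic forms, so each difference is a sum of squares of linear forms. The identity $b^\ell-a^\ell=(b-a)\sum_ia^ib^{\ell-1-i}$ shows that the differences of the $\ell$-th powers are also sums of squares. Multiply them by $q_j(v\cdot x)^2$ and apply $\pE_j$. This gives
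\[
f_j(x)\le(1+R^2/n)^\ell\langle K_\xi,\sigma\rangle\le\hat f_j(x),\qquad\langle K_\xi,\sigma\rangle\le g_j(x),
\]
where we used $\ell R^2/n\le A/B\le1/2$. The last inequality also holds when $\|\xi\|^2>2n$, since then $K_\xi=0$. It follows that $\langle I+\E K_\xi,\sigma\rangle\le A+\E g_j\le2A$, and so $\hat f_j\in\cF$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
Let $\hat F=\frac1k\sum_j\big((\hat f_j-B\one_{Q_j^c})_+-\one_{Q_j}\big)$. It lies in the convex hull of $\cG$, and $F\le\hat F$ on $S_0$. On $Q_j$, the $j$-th term is at most $g_j-1+(2A/B)g_j$. Off $Q_j$, it equals $(\hat f_j-B)_+\le\hat f_j^2/(4B)\le g_j^2/B$. By Claim~\ref{cl:gauss},
\[
\E[\hat F_+]\le\E[F^\circ_+]+2A^2/B+A^2/B\le6A^2/B .
\]
Condition (R3) now gives $\E_S[\hat F_+]\le7A^2/B$.
\end{proof}

\subsection{From a Subspace to Candidates}\label{sec:cand}
We initialize the subroutine with a constant-factor decoder. The proof is in Appendix~\ref{app:sos}.

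\begin{lemma}\label{lem:sos}
Let $T\subset\R^r$ have $N$ points. Suppose that some $\theta^*\in\R^r$ and $S'\subseteq T$, of known size $m'\ge\alpha N/2$, satisfy
\begin{equation}\label{eq:gram}
\sum_{y\in S'}P(y-\theta^*)^2\le12m'\,\E_{\xi\sim\cN(0,I)}[P(\xi)^2]\qquad\text{for all polynomials $P$ of degree at most $D$.}
\end{equation}
Then in time $\poly(N,(2r)^D)$ one can find at most $4/\alpha$ points, one of which is within $C\sqrt D\,\alpha^{-1/(2D)}$ of $\theta^*$.
\end{lemma}

By (R2), the lemma applies with $D=1$ and $S'=S$. We call the resulting points the \emph{anchors}. One of them is within $R_0=C/\sqrt\alpha$ of $\mu$.

\begin{corollary}\label{cor:sub}
Let $Y=2^dM/(\alpha\eta)$, $\ell\le n/Y^C$ and $N\ge Y^CN_{d,\ell}\log(n/\tau)$. Let $\Psi$ and $\cR$ be given, possibly in terms of the anchors. With probability at least $1-\tau$, we can compute a subspace $V$ of dimension at most $Y^C$ that contains the anchors and satisfies~\eqref{eq:mass}. This takes $d$ calls to {\tt FindSubspace}, each with $k\le Y^C$.
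\end{corollary}
\begin{proof}
Start with the span of the anchors, and pass the output of each call to the next. For $j=1,\dots,d-1$, use degree $j$, the single test $\R^n$, and the single radius $R_j=\sqrt j\,(3/\alpha)^{1/(2j)}$. Lemma~\ref{lem:shift}(c) gives $\alpha\Lambda_j(R_j)\ge3$, so by~\eqref{eq:mass} the output is within $R_j$ of $\mu$. In the last call, use degree $d$ with $\Psi$ and $\cR$. By Lemma~\ref{lem:shift}(c) again, $6^j\Lambda_j(R_{j-1})\le C^d/\alpha^2$ for $1\le j\le d$. So $A=C^d/\alpha^2$ is admissible in every call. Apply Lemma~\ref{lem:rep} to each degree, with failure probability $\tau/d$.
\end{proof}

\begin{lemma}[Candidates]\label{lem:cand}
Under the hypotheses on $\ell$ and $N$ in Corollary~\ref{cor:sub}, one can compute in time $\exp(Y^C)N^Cn^{O(\ell+d)}$ a subspace $V$ and a set $\cK\subset V\times[0,R_0]$ of size at most $\exp(Y^C)$ such that, with probability at least $1-\tau$:
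\begin{itemize}
\item[(a)] some element of $\cK$ is within distance $\eta$ of $(\Pi_V\mu,\dist(\mu,V))$;
\item[(b)] every configuration $\cC\subseteq\cK$ with $|\cC|\le M$ has $W_d(\cC)\le(1+\eta)/\alpha$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\eta'=\eta/(2M)$, and let $\cR$ consist of the multiples of $\eta/2$ in $[0,R_0]$. For a subspace $V$ containing the anchors, let $\mathcal Z(V)$ be a grid that forms an $\eta'/2$-net of the balls in $V$ of radius $R_0$ around them. Any sequence of at most $M$ pairs $(\theta_i,s_i)\in\mathcal Z(V)\times\cR$ partitions $\R^n$ according to the first index that maximizes $\Lambda_d(s_i)\phi(x-\theta_i)$. The cells are $M$-polyhedra with normals in $V$. Let $\Psi(V)$ be the family of all such cells; it includes $\R^n$. Obtain $V$ from Corollary~\ref{cor:sub} with accuracy $\eta'$, and let $\cK$ consist of the pairs $(\theta,s)\in\mathcal Z(V)\times\cR$ with
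\begin{equation}\label{eq:feas}
\alpha\,\Lambda_d(s)\int_Q\phi(x-\theta)\,dx\le\Pr\nolimits_T[Q]+2\eta'\qquad\text{for all }Q\in\Psi(V).
\end{equation}
The grids and test families have size at most $\exp(Y^C)$, and the integrals are effectively over $V$.

For (a), round $\dist(\mu,V)$ down to $s\in\cR$, and round $\Pi_V\mu$ to $\theta\in\mathcal Z(V)$. Inequality~\eqref{eq:mass} with $Q=\R^n$ gives $\alpha\Lambda_d(s)\le2$. Moving the mean by $\eta'/2$ changes each Gaussian probability by at most $\eta'/2$. So~\eqref{eq:mass} implies~\eqref{eq:feas}. For (b), apply~\eqref{eq:feas} to each element of $\cC$ and its own cell, and add the inequalities.
\end{proof}

\subsection{Covering the Candidates}\label{sec:cover}
We include a short proof of the following known bound.

\begin{lemma}\label{lem:wills}
If $\theta_1,\dots,\theta_J$ are at pairwise distance at least $t$, then
\[
\log\int\max_i\phi(y-\theta_i)\,dy\ge c\min\{t\sqrt{\log J},\ \log J\}.
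\]
\end{lemma}
\begin{proof}
The integral is continuous in the points and invariant under isometric embeddings. A small perturbation in new coordinates makes the points affinely independent, and hence cospherical, without decreasing distances. After adding one more coordinate and translating, they have a common norm $b\ge t$. The integral is then $e^{-b^2/2}\,\E\exp(\max_i\theta_i\cdot\xi)$, and $\theta_i\cdot\theta_j\le b^2-t^2/2$ for $i\ne j$. Use Slepian's inequality to compare with $\sqrt{b^2-t^2/2}\,Z_0+tZ_i/\sqrt2$, where the $Z_i$ are independent standard Gaussians. With Jensen's inequality, this bounds the integral below by $\exp(c_1t\sqrt{\log J}-t^2/4)$ for an absolute $c_1>0$. Apply this with $\min\{t,2c_1\sqrt{\log J}\}$ in place of $t$.
\end{proof}

\begin{lemma}[Greedy Covers Are Short]\label{lem:cover}
Let $\rho>0$ and $\lambda=\Lambda_d(\rho)$. Suppose that $\{(\theta_i,s_i)\}_{i=1}^M$ has weight at most $\lambda$, that $s_1\ge\dots\ge s_M$, and that $\|\theta_i-\theta_j\|^2+s_i^2>\rho^2$ for $j<i$. Then $M\le\max\{\lambda+1/2,\,C^d\}$.
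\end{lemma}
\begin{proof}
The weight bound forces $s_i\le\rho$. Put $\phi_i=\phi(\cdot-\theta_i)$ and
\[
t_i=\sqrt{\rho^2-s_i^2},\qquad\kappa=\rho^2/\log\lambda,\qquad a_i=e^{-t_i^2/\kappa}\in[1/\lambda,1].
\]
The $t_i$ are nondecreasing, and $\|\theta_i-\theta_j\|>t_i$ for $j<i$. Lemma~\ref{lem:shift}(d) gives $\Lambda_d(s_i)\ge\lambda a_i$, so
\begin{equation}\label{eq:one}
\int\max_ia_i\phi_i\le1 .
\end{equation}
Let $\kappa'=\min\{\kappa,\kappa^2\}$. Suppose that $J$ of the points are at pairwise distance at least $t$ and have $t_i\le2t$. Then~\eqref{eq:one} and Lemma~\ref{lem:wills} give $c\min\{t\sqrt{\log J},\log J\}\le4t^2/\kappa$, and therefore $\log J\le Ct^2/\kappa'$.

We may assume $M\ge2$. Applying this observation to the first two points, with $t\downarrow t_2$, gives $t_2^2\ge c\kappa'$. For $i\ge2$, sort the indices $j\in\{2,\dots,i\}$ by the interval $(2^{-a-1}t_i,2^{-a}t_i]$ that contains $t_j$. There are at most $1+\log_2(t_i/t_2)$ nonempty classes, and by the observation each has at most $\exp(Ct_i^2/\kappa')$ members. Since $t_i^2\ge t_2^2\ge c\kappa'$, there is an absolute constant $C_0$ with
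\begin{equation}\label{eq:growth}
\log i\le C_0\,t_i^2/\kappa'\qquad\text{for all }i .
\end{equation}
Let $\kappa_0=8(4C_0+2)$. If $\kappa\le\kappa_0$, then $\kappa'\ge\kappa^2/\kappa_0$. Hence $\log M\le C_0\kappa_0(\log\lambda)^2/\rho^2\le4C_0\kappa_0d$, by Lemma~\ref{lem:shift}(c).

If $\kappa>\kappa_0$, then $\kappa'=\kappa$ and~\eqref{eq:growth} reads $a_i^{C_0}\le1/i$. For $j<i$, we get
\[
\int\min\{a_i\phi_i,a_j\phi_j\}\le\int\sqrt{\phi_i\phi_j}\le e^{-t_i^2/8}=a_i^{\kappa/8}\le a_i^2/i^4 .
\]
Nonnegative numbers satisfy $\max_iu_i\ge\sum_iu_i-\sum_{j<i}\min\{u_i,u_j\}$. So~\eqref{eq:one} yields
\[
1\ge\sum_i\Big(a_i-\frac{a_i^2}8\Big)\ge M\Big(\frac1\lambda-\frac1{8\lambda^2}\Big),
\]
because $a-a^2/8$ is increasing on $[0,1]$. Thus $M\le\lambda+1/7$.
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}
For $\theta\in V$, the distance $\|\mu-\theta\|$ equals the distance from $(\Pi_V\mu,\dist(\mu,V))$ to $(\theta,0)$. So by Lemma~\ref{lem:cand}(a), centers in $V$ that cover $\cK$ at radius $\rho$ form a list with error at most $\rho+\eta$.

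\begin{proof}[Proof of Theorem~\ref{thm:trade}]
Let $\eta=\alpha\eps/4$, and define $\rho$ by $\Lambda_d(\rho)=(1+\eta)/\alpha=1/\alpha+\eps/4$. By Lemma~\ref{lem:shift}(a), $\rho\le\rho_d(\alpha)+\eps/4$. Let $L=\max\{\lceil1/\alpha\rceil,\lfloor C^d\rfloor\}$, with the constant of Lemma~\ref{lem:cover}, and apply Lemma~\ref{lem:cand} with $M=L+1$. Part (b), applied to singletons, shows that $s\le\rho$ throughout $\cK$.

Scan $\cK$ in order of decreasing $s$. Select $(\theta,s)$ if $\|\theta-\theta'\|^2+s^2>\rho^2$ for every previously selected $(\theta',s')$. The selected vectors $\theta$ cover $\cK$ at radius $\rho$, so their error is at most $\rho+\eta\le\rho_d(\alpha)+\eps$. If more than $L$ pairs were selected, the first $L+1$ would have weight at most $\Lambda_d(\rho)$, contradicting Lemma~\ref{lem:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}(a)]
Choose $0<\eta\le\min\{1,\eps/2\}$ with $\alpha/(1+\eta)>\alpha^*_d(L,\rho)$. Consider $M$ pairs with $s\in[0,R_0]$ that are at pairwise distance more than $\eps/2$. At least $M/(1+4R_0/\eps)$ of them have $s$ in a common interval of length $\eps/4$, and their vectors $\theta$ are at pairwise distance at least $\eps/4$. By Lemma~\ref{lem:wills}, we can fix $M=M(\alpha,\eps)$ so that every such configuration has weight above $2/\alpha$.

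Apply Lemma~\ref{lem:cand} with these parameters and $\ell=0$. Let $\cC\subseteq\cK$ be a maximal set of pairs at pairwise distance more than $\eps/2$. Part (b) gives first $|\cC|<M$, and then $1/W_d(\cC)>\alpha^*_d(L,\rho)$. So $\cC$ is $(L,\rho)$-coverable. We find a cover by trying every partition of $\cC$ into at most $L$ parts and solving a convex program for each part. The error is at most $\rho+\eps/2+\eta$.
\end{proof}

When $\alpha$ is small, we avoid the enumeration inside $V$ by running a constant-factor decoder of degree $d+1$ there. The following lemma is proved in Appendix~\ref{app:sos}.

\begin{lemma}\label{lem:inside}
Let $\alpha\le1/2$, $r_0\ge1$ and $N\ge(2^dr_0/\alpha)^Cn^d\log(n/\tau)$. With probability at least $1-\tau$, the following holds simultaneously for all subspaces $V$ of dimension at most $r_0$. In time $N^C$ one can find at most $\lceil1/\alpha\rceil$ points of $V$, one of which is within $C\sqrt d\,\alpha^{-1/(2d+2)}$ of $\Pi_V\mu$.
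\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\rho_d=\rho_d(\alpha)$, and let $c_0$ be a small absolute constant. Suppose first that $\alpha>(c_0\eps)^{d(d+1)}$. By Lemma~\ref{lem:shift}(c), $\rho_d\ge1/(3\sqrt d)$. Use Theorem~\ref{thm:trade} with $\ell=0$ and accuracy $\eps/(3\sqrt d)$. In this case the factor $\exp(Y^C)$ is bounded in terms of $d$ and $\eps$ alone.

Now suppose that $\alpha\le(c_0\eps)^{d(d+1)}$. Lemma~\ref{lem:shift}(c) gives $\rho_d^2\ge d\,\alpha^{-1/d}/22\ge1$. Apply Corollary~\ref{cor:sub} with $\ell=0$, $M=1$, the single test $\R^n$, the single radius $\rho_d+\eps/4$, and $\eta=\alpha\eps/8$. Since $\alpha\Lambda_d(\rho_d+\eps/4)>1+\eta$, we obtain $\dist(\mu,V)<\rho_d+\eps/4\le(1+\eps/4)\rho_d$. Return the list of Lemma~\ref{lem:inside}, allowing failure probability $\tau/2$ in each of the two steps. Its squared error is at most
\[
(1+\eps/4)^2\rho_d^2+Cd\,\alpha^{-1/(d+1)}\le\Big((1+\eps/4)^2+C\alpha^{1/(d(d+1))}\Big)\rho_d^2\le(1+\eps)^2\rho_d^2 .
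\]
The running time in this case is $N^C$.
\end{proof}

\section{SQ and Low-Degree Lower Bounds}\label{sec:lower}

\subsection{Moment Matching}
\begin{lemma}\label{lem:match}
If $\beta>0$ and $\beta\Lambda_d(s)<1$, there is a distribution $\nu\ge\beta\,\cN(s,1)$ on $\R$ that has the first $2d+1$ moments of $\cN(0,1)$ and satisfies $\chi^2(\nu,\cN(0,1))<\infty$.
\end{lemma}
\begin{proof}
On polynomials of degree at most $2d+1$, let $\mathcal L(q)=\E[q(Z)]-\beta\,\E[q(Z+s)]$. By hypothesis, $\mathcal L(p^2)>0$ for every nonzero $p$ of degree at most $d$. The operator $U_\sigma q(t)=\E[q(t+\sigma Z)]$ is invertible on this space and tends to the identity as $\sigma\to0$. So $\mathcal L\circ U_\sigma^{-1}$ has the same positivity for some $\sigma\in(0,1)$. By Gaussian quadrature, a functional with this property is integration against a positive measure $\nu_0$ with $d+1$ atoms. Take $\nu=\beta\,\cN(s,1)+\nu_0*\cN(0,\sigma^2)$. Its moments of orders $0,\dots,2d+1$ are Gaussian. Its $\chi^2$-divergence is finite because it is a finite mixture of Gaussians with variances in $(0,1]$.
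\end{proof}

For a unit vector $v$, let $P_{\nu,v}$ be distributed as $\nu$ along $v$ and as an independent standard Gaussian on $v^\perp$. Write its density with respect to $\cN(0,I)$ as $1+g_v$. Then $g_v(x)=\sum_{i\ge2d+2}a_ih_i(v\cdot x)$, where $\chi=\sum_ia_i^2<\infty$. Hence, in $L^2(\cN(0,I))$,
\begin{equation}\label{eq:corr}
|\langle g_v,g_{v'}\rangle|=\Big|\sum_ia_i^2(v\cdot v')^i\Big|\le\chi\,|v\cdot v'|^{2d+2}.
\end{equation}

\subsection{SQ Lower Bounds}
We use a standard counting bound.

\begin{claim}\label{cl:count}
Consider vectors in a Hilbert space with squared norms at most $\chi$ and pairwise inner products at most $\chi\delta$ in absolute value. If $\|\psi\|\le1$ and $\vartheta^2\ge2\chi\delta$, then at most $2\chi/\vartheta^2$ of these vectors $g$ have $|\langle\psi,g\rangle|\ge\vartheta$.
\end{claim}
\begin{proof}
If $J$ of them do, add them with suitable signs. Cauchy--Schwarz gives $J^2\vartheta^2\le J\chi+J^2\chi\delta$.
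\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:lower}(a) and~\ref{thm:L}(b)]
For Theorem~\ref{thm:L}(b), fix a configuration $\cC=\{(\theta_i,s_i)\}\subset\R^r\times[0,\infty)$ that is not $(L,\rho)$-coverable and has weight $W<1/\alpha$. For Theorem~\ref{thm:lower}(a), take $r=0$ and a single pair with $\rho<s_1<\rho_d(\alpha)$; again $W<1/\alpha$. In both cases there is $\eps_0>0$ such that, for every list of centers $c\in\R^r$ of the permitted size, some $i$ satisfies
\begin{equation}\label{eq:miss}
\|\theta_i-c\|^2+s_i^2\ge\rho^2+\eps_0\qquad\text{for all $c$ in the list.}
\end{equation}
In the first case this is because the optimal covering radius is attained.

Let $a_i=\Lambda_d(s_i)/W$, and let $P$ be the distribution on $\R^r$ with density $\max_ia_i\phi(\cdot-\theta_i)$. Let $\nu_i$ come from Lemma~\ref{lem:match} with $s=s_i$ and $\beta=\alpha/a_i$. This is allowed because $\beta\Lambda_d(s_i)=\alpha W<1$. On $\R^r\times\R^{n-r}$, define $X_0=P\otimes\cN(0,I)$ and
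\[
X_{i,v}=\big(P-a_i\,\cN(\theta_i,I)\big)\otimes\cN(0,I)+a_i\,\cN(\theta_i,I)\otimes P_{\nu_i,v}.
\]
Then $X_{i,v}\ge\alpha\,\cN((\theta_i,s_iv),I)$, so it is a valid input. For $n\ge2r$, two random unit vectors in $\R^{n-r}$ have $|v\cdot v'|>\sqrt{\ell/n}$ with probability at most $2e^{-\ell/4}$. So there is a set $\mathcal V$ of $\lfloor e^{\ell/8}\rfloor$ unit vectors whose pairwise inner products are at most $\sqrt{\ell/n}$ in absolute value.

Let the oracle answer according to $X_0$ whenever the tolerance permits. Fix the algorithm's randomness, and consider the run in which all answers come from $X_0$. Project its output onto $\R^r$, and choose $i$ as in~\eqref{eq:miss}. For a query $\psi$, the expectations under $X_{i,v}$ and $X_0$ differ by $a_i\langle\psi_i,g_v\rangle$, where $\psi_i=\E_{y\sim\cN(\theta_i,I)}[\psi(y,\cdot)]$ and $a_i\le1$. By~\eqref{eq:corr} and Claim~\ref{cl:count}, for large $C'$ the difference exceeds the tolerance for at most $n^{d+1}\le e^{\ell/32}$ vectors $v\in\mathcal V$. So for all but $e^{\ell/16}$ of them, the run on $X_{i,v}$ produces the same list.

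Suppose that an element $(c,u)$ of this list is within $\rho$ of $(\theta_i,s_iv)$. By~\eqref{eq:miss}, $\|u-s_iv\|^2\le s_i^2-\eps_0$. Hence $s_i>0$, $u\ne0$, and
\begin{equation}\label{eq:overlap}
v\cdot u/\|u\|\ge\sqrt{\eps_0}/s_i .
\end{equation}
When $\ell\le c'n$, Claim~\ref{cl:count} applied to the vectors of $\mathcal V$ shows that this holds for only $O(1)$ of them. So the algorithm fails on $X_{i,v}$ for a $1-o(1)$ fraction of $v\in\mathcal V$. Averaging over its randomness, some $X_{i,v}$ has failure probability at least $(1-o(1))/|\cC|$.
\end{proof}

\subsection{Low-Degree Lower Bound}
\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Choose $s>\rho$ and $\beta>\alpha$ with $\beta\Lambda_d(s)<1$, and let $\nu$ come from Lemma~\ref{lem:match}. The null hypothesis is $\cN(0,I)$. The alternative is $P_{\nu,v}$, with $v$ uniform on the sphere.

Under the alternative, a large sample is $\alpha$-corrupted with $\mu=sv$, with high probability. By~\eqref{eq:overlap}, a list with error $\rho$ provides a unit vector $u$ with $s\,u\cdot v\ge\sqrt{s^2-\rho^2}$. For a large constant $t$, this implies $\Pr[u\cdot x>t]\ge2\Pr[Z>t]$. Under the null, that probability is $\Pr[Z>t]$ for every $u$. So a list of size $L$ and $O(\log(2L))$ fresh samples solve the testing problem.

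The likelihood ratio of $N$ samples is the sum of the orthogonal terms $\E_v\prod_{a\in I}g_v(x_a)$, over $I\subseteq[N]$. A polynomial of degree at most $\ell$ is orthogonal to the terms with $|I|>\ell$. By~\eqref{eq:corr}, a term with $|I|=j$ has squared norm at most $\chi^j\,\E_{v,v'}[(v\cdot v')^{2j(d+1)}]$. Also $\E[(v\cdot v')^{2i}]\le(2i-1)!!/n^i\le(i/n)^i$. So the terms with $1\le|I|\le\ell$ have total squared norm at most
\[
\sum_{j=1}^\ell\binom Nj\chi^j\Big(\frac{j(d+1)}n\Big)^{j(d+1)}\le\sum_{j\ge1}\Big(\frac{e\chi(d+1)^{d+1}N\ell^d}{n^{d+1}}\Big)^j\le\frac1{100}
\]
when $N\le c'n^{d+1}/\ell^d$. The claim follows from Cauchy--Schwarz.
\end{proof}

\appendix
\section*{APPENDIX}

\section{Proof of Lemma~\ref{lem:shift}}\label{app:shift}
Let $J_s$ be the matrix of the shift by $s$ in the basis $h_0,\dots,h_d$, so that $\Lambda_d(s)=\|J_s\|^2$. Its entries are given by
\[
h_i(t+s)=\sum_{j=0}^i\sqrt{\tbinom ij/j!}\ s^j\,h_{i-j}(t).
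\]

\noindent\emph{Parts (a) and (b).} Reflection shows that $\Lambda_d$ is even. For $s\ge0$ the entries of $J_s$ are nonnegative, so its norm is attained at a nonnegative unit vector. For every such vector $a$, $\|J_sa\|^2$ is a polynomial in $s$ with nonnegative coefficients. This gives (b). It also shows that $\Lambda_d$ is nondecreasing and convex on $[0,\infty)$, and that $\log\Lambda_d(s)$ is convex in $\log s$.

For $d=1$, the singular values of $J_s$ are $\sigma$ and $1/\sigma$, where $\sigma-1/\sigma=s$. This gives the formula for $\rho_1$, and $\Lambda_d(s)\ge\sigma^2=1+s\sigma\ge1+s$. By convexity, $\Lambda_d(s+t)-\Lambda_d(s)\ge\Lambda_d(t)-1\ge t$.

\medskip\noindent\emph{Part (c).} The last column of $J_s$ and its Frobenius norm give
\begin{equation}\label{eq:sandwich}
\sum_{j\le d}\binom dj\frac{s^{2j}}{j!}\le\Lambda_d(s)\le\sum_{i\le d}\sum_{j\le i}\binom ij\frac{s^{2j}}{j!}.
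\end{equation}
On the left, use $j!\le d^j$. On the right, use $s^{2j}/j!\le e^d(1+s^2/d)^d$ and $2^{d+1}e^d\le11^d$. Finally $J_s=e^{s\partial}$, and the derivative $\partial$ has norm $\sqrt d$ on this space.

\medskip\noindent\emph{Part (d).} The function $\varphi=\log\Lambda_d$ is subadditive, since $J_{s+t}=J_sJ_t$. Let $x=s/\rho>0$. If $x^2\le1/2$, then $\varphi(\rho)\le\lceil1/x\rceil\varphi(s)\le\varphi(s)/x^2$. If $x^2\ge1/2$, convexity in $\log s$ and $\varphi(2\rho)\le2\varphi(\rho)$ give $\varphi(s)\ge(1+\log_2x)\varphi(\rho)$. It remains to note that $1+\frac12\log_2u\ge u$ on $[1/2,1]$, by concavity.

\medskip\noindent\emph{Part (e).} Both sides of~\eqref{eq:sandwich} are asymptotic to $s^{2d}/d!$ as $s\to\infty$, which gives the limit $\alpha\to0$. For the other limit, fix $u>0$ and an integer $b$, and take $s=u/\sqrt d$ and $p=b^{-1/2}(h_{d-b+1}+\dots+h_d)$. As $d\to\infty$,
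\[
\langle p,J_sp\rangle\to\sum_{j<b}(1-j/b)\,u^j/j!.
\]
Letting $b\to\infty$ and using (c), we get $\Lambda_d(u/\sqrt d)\to e^{2u}$. \qed

\section{A Constant-Factor Decoder and Reducing the List Size}\label{app:sos}

\begin{proof}[Proof of Lemma~\ref{lem:sos}]
Introduce variables $\theta\in\R^r$ and $w_y$, for $y\in T$, with $w_y^2=w_y$. Consider linear functionals $\pE$ on the polynomials of degree at most $4$ in $w$ and at most $4D$ in $\theta$. Require that $\pE1=1$, that $\pE$ be nonnegative on squares of polynomials of degrees at most $2$ and $2D$, and that the numbers $\bar w_y=\pE w_y$ sum to $m'$. Require also that
\begin{equation}\label{eq:lmi}
\pE\Big[w_{y_0}\sum_{y\in T}w_yP(\theta,y-\theta)^2\Big]\le12m'\ \pE\Big[w_{y_0}\,\E_{\xi\sim\cN(0,I)}[P(\theta,\xi)^2]\Big]
\end{equation}
for every $y_0\in T$ and every $P$ of degree at most $D$ in each argument. For compactness, add the constraint $\pE\|\theta\|^{4D}\le(4+\max_y\|y\|)^{4D}$. This is a semidefinite system of size $\poly(N,(2r)^D)$. By~\eqref{eq:gram}, evaluation at $(\one_{S'},\theta^*)$ is feasible.

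Choose $\pE$ to minimize $\|\bar w\|^2$. First-order optimality gives
\[
\sum_{y\in S'}\bar w_y\ge\|\bar w\|^2\ge m'^2/N\ge\alpha m'/2 .
\]
Put $\Delta=\theta-\theta^*$, $u=\sum_{y\in S'}w_y$, $a_y=\Delta\cdot(y-\theta^*)$ and $b_y=\Delta\cdot(y-\theta)$, so that $a_y-b_y=\|\Delta\|^2$. The binary form $2^{2D-1}(a^{2D}+b^{2D})-(a-b)^{2D}$ is nonnegative, and hence a sum of squares. Therefore
\[
\pE\big[u^2\|\Delta\|^{4D}\big]\le2^{2D-1}\sum_{y_0,y\in S'}\pE\big[w_{y_0}w_y(a_y^{2D}+b_y^{2D})\big]\le\kappa m'\,\pE\big[u\|\Delta\|^{2D}\big],\qquad\kappa=12(4D)^D .
\]
For the last step, take $P=(\Delta\cdot\xi)^D$, whose Gaussian second moment is $(2D-1)!!\,\|\Delta\|^{2D}$. The terms with $b_y$ are bounded by~\eqref{eq:lmi}. In the terms with $a_y$, replace $w_y$ by $1$ and use~\eqref{eq:gram}. The difference of the two sides of~\eqref{eq:gram} is a positive semidefinite form in the coefficients of $P$, and so a sum of squares in $\theta$. Cauchy--Schwarz now gives $\pE[u\|\Delta\|^{2D}]\le\kappa m'$.

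For $\bar w_y>0$, let $c_y=\pE[w_y\theta]/\bar w_y$. Then $\bar w_y\|c_y-\theta^*\|^{2D}\le\pE[w_y\|\Delta\|^{2D}]$. This follows from Cauchy--Schwarz and the tangent-line inequality for $t^D$ at a point $t_0\ge0$, whose remainder is $(t-t_0)^2$ times a polynomial with nonnegative coefficients.

Let $\beta=(4\kappa/\alpha)^{1/(2D)}$. By Markov's inequality, the points $c_y$ within $\beta$ of $\theta^*$ carry $\bar w$-mass at least $\alpha m'/4$. Among the $c_y$ whose $2\beta$-ball carries at least this mass, return a maximal set at pairwise distance more than $4\beta$. These balls are disjoint, so the set has at most $4/\alpha$ points. By maximality, one of them is within $5\beta$ of $\theta^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inside}]
Let $D=d+1$. We may assume $r_0\le n$. We first verify~\eqref{eq:gram} for all subspaces at once. For $1\le r\le r_0$, let $H$ be the vector of orthonormal Hermite polynomials of degree at most $D$ on $\R^r$. It has $J\le(2r_0)^D$ entries. For an isometry $U:\R^r\to\R^n$, let
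\[
S_U=\{x\in S:\ \|\xi\|^2\le8n,\ \|H(U^T\xi)\|^2\le8J\}.
\]
By Markov's inequality, each sample lies in $S_U$ with probability at least $3/4$. By the Hoeffding and matrix Chernoff inequalities, except with probability $2Je^{-m/(24J)}$,
\[
|S_U|\ge m/2\qquad\text{and}\qquad\sum_{x\in S_U}H(U^T\xi)H(U^T\xi)^T\preceq2mI .
\]
The map $H$ is $(nD)^{O(D)}$-Lipschitz on the ball of radius $\sqrt{8n}$. So there is a net of $\exp(O(nrD\log(nD)))$ isometries such that every $U$ has a net point $U'$ with $\|H(U^T\xi)-H(U'^T\xi)\|\le1$ whenever $\|\xi\|^2\le8n$. Since $Jnr_0\le2^Dn^dr_0^3$, our sample size allows a union bound over these nets. Then for every $U$ and every unit vector $a$,
\[
\sum_{x\in S_{U'}}\big(a\cdot H(U^T\xi)\big)^2\le4m+2m=6m .
\]
Thus~\eqref{eq:gram} holds for the data projected on any $V$, with $\theta^*=\Pi_V\mu$ and $m'=\lceil m/2\rceil$. Lemma~\ref{lem:sos} yields at most $4/\alpha$ distinct points $c_i\in V$, one of which is within $\beta=C\sqrt D\,\alpha^{-1/(2D)}$ of $\theta^*$.

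We shorten the list by the slab argument of~\cite[Appendix B]{DKS18}. Let $t=\sqrt{2\log(64/\alpha^2)}=O(\beta)$, let $u_{ij}$ be the unit vector along $c_i-c_j$, and let
\[
T_i=\{x\in T:\ |u_{ij}\cdot(x-c_i)|\le\beta+t\ \text{ for all }j\ne i\}.
\]
By the VC inequality, we may assume that $\Pr_S[|u\cdot\xi|>t]\le\alpha^2/16$ for all unit vectors $u$. So $|T_i|\ge(1-\alpha/4)\alpha N$ whenever $\|c_i-\theta^*\|\le\beta$. Among the $c_i$ with $T_i$ this large, keep a maximal set at pairwise distance more than $2(\beta+t)$. Their sets $T_i$ are disjoint, so we keep at most $1/(\alpha(1-\alpha/4))<1/\alpha+1$ points. One of them is within $3\beta+2t$ of $\theta^*$.
\end{proof}

\end{document}
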